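\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
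\title{Elliptic derivations of small commutator depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Enriquez's generation conjecture for the elliptic
Grothendieck--Teichm\"uller Lie algebra, using the lower central
series of the commutator ideal in the free Lie algebra of rank two.
Modulo the fourth term of this series, its positive part is the sum
of the Eisenstein Lie algebra and one line for each odd zeta value.
There is no restriction on degree or length, and the same holds for
the Kashiwara--Vergne Lie algebra of genus one. Modulo the fifth
term, we prove the conjecture in degree $n$ for all $\fsl$-types
other than $\Sym^0$ and $\Sym^{n-8}$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the generation conjecture of Enriquez
\cite[Conjecture~10.1]{Enriquez}. The elliptic
Grothendieck--Teichm\"uller Lie algebra acts on the free Lie algebra
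$L$ on $a,b$ and maps onto its genus zero counterpart. The conjecture
says that the kernel of this map is generated by $\fsl$ and the
Eisenstein derivations $\varepsilon_{2k}$. The Deligne--Drinfeld
conjecture has now been proved \cite{OpenAI,Willwacher}, so this is
the missing step in finding generators in genus one.

In the known cases, either the degree or the length is bounded.
Tsunogai \cite{Tsunogai} treated the stable derivation algebra of
genus one through degree twelve. The length is the degree in one of
the two letters. The conjecture was recently proved in length three
\cite{LengthThree}, and Brown \cite{Brown} had obtained a generation
theorem for polar double shuffle equations in the same range.

We use instead the lower central series
$C^1\supset C^2\supset\cdots$ of $C^1=[L,L]$. Its first step gives
the metabelian quotient studied by Nakamura \cite{Nakamura}. We
determine the action on $L/C^4$ completely: modulo the Eisenstein Lie
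algebra, there is one class for each generator $\sigma_{2k+1}$ of
$\grt_1$, and no other (Theorem~\ref{thm:three}). This includes
length three and reaches every length. In even degree $n$ the algebra
so determined has dimension asymptotic to $n^5/2880$, whereas the
elements of length at most three generate an $\fsl$-module of
dimension $O(n^3)$. On $L/C^5$ we prove the conjecture outside two
$\fsl$-types in each degree (Theorem~\ref{thm:four}). Both results
hold for the Kashiwara--Vergne Lie algebra of genus one \cite{AKKN},
which is defined by a single trace condition.

We do not prove the full conjecture. The two remaining types on
$L/C^5$, and all deeper quotients, are left open.

The leading term of a derivation is a polynomial function of a
polygon in the plane. The equation for three points on the elliptic
curve forces this function to vanish when summed over all insertions
of a vertex. This makes it a cocycle on a Voronoi complex, and
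coboundaries give Lie brackets. The passage from polygons to Voronoi
cells is due to Goncharov, who used it for multiple zeta values in
ranks two and three \cite{Goncharov98} and described the rank four
case in \cite{Goncharov01}. The insertion relation is a two-variable
form of the circ-neutrality of \cite{RS}. Related depth two
constructions for elliptic curves with complex multiplication appear
in \cite{Malkin}.

Section~\ref{sec:derivations} derives the trace condition and
Section~\ref{sec:symbols} calculates leading terms.
Section~\ref{sec:voronoi} expresses them as brackets, and
Section~\ref{sec:generation} proves the theorems. The vanishing of
the required homology groups is checked in
Appendix~\ref{app:vanishing}.

\section{Elliptic derivations and the trace}
\label{sec:derivations}

\subsection{The generation conjecture}

Put $V=\Q a\oplus\Q b$, with the skew form $\langle a,b\rangle=1$.
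Let $A$ be its tensor algebra, $L\subset A$ the free Lie algebra, and
$\omega=[a,b]$. For $x\in A$ with constant term $\eta(x)$, write
\[
x=\eta(x)+(\partial_ax)a+(\partial_bx)b .
\]
Denote by $|x|$ the class of $x$ modulo cyclic rotation of words.

\begin{definition}
Let $\fh_n$ be the space of derivations $D$ of $L$ of degree $n$ with
$D\omega=0$, and put $\fh=\bigoplus_{n\ge1}\fh_n$. It is bigraded by
the degrees in $a$ and $b$, and $\fsl=\mathfrak{sl}(V)$ acts on it.
The \emph{Eisenstein Lie algebra} $\fu\subset\fh$ is generated by the
$\fsl$-modules generated by the elements
\[
\varepsilon_{2k}\in\fh_{2k},\qquad
\varepsilon_{2k}(a)=\ad_a^{2k}b,\qquad k\ge1 .
\]
The Enomoto--Satoh trace \cite{ES} is
$\Tr D=|\partial_aDa+\partial_bDb|$. Put
\[
\fk=\{D\in\fh:\Tr D\in|\Q[\omega]|\}.
\]
\end{definition}

The space $\fk$ is the Kashiwara--Vergne Lie algebra of the
once-punctured torus \cite{AKKN}. We only need that it is a graded
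$\fsl$-submodule, which follows from the equivariance of the trace.

The elliptic braid Lie algebra $\mathfrak t_{1,3}$ has generators
$a_i,b_i$, $1\le i\le3$. Its relations are $\sum a_i=\sum b_i=0$ and,
for distinct $i,j,k$,
\begin{gather*}
[a_i,a_j]=[b_i,b_j]=0,\qquad [a_i,b_j]=[a_j,b_i]=:t_{ij},\\
[a_k,t_{ij}]=[b_k,t_{ij}]=0 .
\end{gather*}
For $\ell\in L$ put $\ell_i=\ell(a_i,b_i)$. In the degree completion
of $L$, put
\begin{equation}\label{eq:x}
\tau=\ad_b,\qquad x=\frac{\tau}{e^\tau-1}\,a=a+g(\tau)\omega,
\end{equation}
where
\[
g(\tau)=\frac12-\sum_{k\ge1}\frac{B_{2k}}{(2k)!}\tau^{2k-1}.
\]

We use three facts about the graded Lie algebra $\grt_{\mathrm{ell}}$
from \cite[Section~4]{Enriquez}.
\begin{enumerate}
\item[(E1)] An element of degree $n>0$ is a pair $(\psi,D)$, with
$D\in\fh_n$ and $\psi\in\grt_1$ of weight $n/2$. The derivations $D$
form an $\fsl$-stable graded Lie subalgebra $\fe\subset\fh$. Those
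with $\psi=0$ form a subalgebra $\fr$ containing $\fu$.
\item[(E2)] For $v\in V$, such a pair satisfies
\[
(Dv)_1+(Dv)_2+(Dv)_3
+[v_1,\psi(t_{12},t_{23})]+[v_2,\psi(t_{12},t_{13})]=0 .
\]
\item[(E3)] Every $\psi\in\grt_1$ has a lift to the degree completion
of $\fe$ which sends $x$ to $[\psi(-x,\omega),x]$.
\end{enumerate}
The sign conventions in (E2) and (E3) do not affect the arguments.
In this notation the generation conjecture is the equality $\fr=\fu$.

\subsection{Three points}

\begin{definition}
The \emph{contraction} $\mu:A\to A$ is given on words by
\[
\mu(v_1\cdots v_n)=\sum_{i=1}^{n-1}\langle v_i,v_{i+1}\rangle\,
v_1\cdots v_{i-1}v_{i+2}\cdots v_n .
\]
Let $\rho$ move the first letter of a word to its end.
\end{definition}

\begin{lemma}\label{lem:trace}
For $D\in\fh_n$,
\begin{equation}\label{eq:trace}
a\,\mu(Db)-b\,\mu(Da)
=-\sum_{j=0}^{n-1}\rho^j(\partial_aDa+\partial_bDb).
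\end{equation}
If $D\in\fk_n$ and $v\in V$, then $\mu(Dv)$ is zero for odd $n$, and
is a multiple of $[v,\omega^{m-1}]$ for $n=2m$.
\end{lemma}

\begin{proof}
The condition $D\omega=0$ reads
\[
H:=a\,Db-b\,Da=(Db)a-(Da)b ,
\]
so $\rho H=H$. Let $\kappa_i$ contract the letters in positions
$i,i+1$. The left side of \eqref{eq:trace} is
$\sum_{i=2}^{n+1}\kappa_iH$. The second expression for $H$ gives
$\kappa_{n+1}H=-\partial_aDa-\partial_bDb$, and
$\kappa_i\rho=\rho\kappa_{i+1}$ for $i\le n$. This proves
\eqref{eq:trace}. Its right side depends only on $\Tr D$. The last
assertion follows from
\[
\omega^m+\rho\omega^m=a[b,\omega^{m-1}]-b[a,\omega^{m-1}].\qedhere
\]
\end{proof}

\begin{prop}\label{prop:inclusion}
The Lie algebra $\fe$ is concentrated in even degrees and is
contained in $\fk$.
\end{prop}

\begin{proof}
Let $\mathfrak f$ be the free Lie algebra on $a_1,b_1,t$. Let the free
Lie algebra on $a_2,b_2$ act on it by
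\[
[v_2,w_1]=\langle v,w\rangle t,\qquad [v_2,t]=-[v_1,t]
\qquad(v,w\in V).
\]
In the semidirect product, $[v_2,\omega_1]=[v_1,t]$ and
$[v_1,\omega_2]=[v_2,t]$. Hence $\mathfrak t_{1,3}$ maps to it, with
\[
v_3=-v_1-v_2,\quad t_{12}=t,\quad
t_{13}=-\omega_1-t,\quad t_{23}=-\omega_2-t .
\]
We calculate modulo the elements of $\mathfrak f$ of degree at least
two in $t$. The part of degree one is a free module $A\cdot t$, on
which $v_1$ is left multiplication by $v$ and $v_2$ is right
multiplication by $-v$.

We claim that, for $\ell\in L$,
\begin{equation}\label{eq:additivity}
\ell(a_1+a_2,b_1+b_2)\equiv\ell_1+\ell_2+\mu(\ell)\cdot t .
\end{equation}
Write also $\ell=a\,\partial'_a\ell+b\,\partial'_b\ell$. The antipode
of $A$ sends $\ell$ to $-\ell$, and hence $\partial_w\ell$ to
$\partial'_w\ell$. Therefore
\[
[v_2,\ell_1]+[v_1,\ell_2]\equiv
\sum_{w=a,b}\langle v,w\rangle(\partial_w\ell+\partial'_w\ell)\cdot t
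=\bigl(\mu[v,\ell]-[v,\mu\ell]\bigr)\cdot t .
\]
Thus \eqref{eq:additivity} for $\ell$ implies it for $[v,\ell]$, and
the claim follows.

Substitute \eqref{eq:additivity} in (E2). For odd $n$, the terms
without $t$ give $Dv=0$. For $n=2m$, both values of $\psi$ are
congruent to multiples of $\omega^{m-1}\cdot t$. Hence
\[
\mu(Dv)=c_1v\omega^{m-1}+c_2\omega^{m-1}v
\]
with constants independent of $v$. Taking cyclic classes in
\eqref{eq:trace} gives $n\Tr D=(c_2-c_1)|\omega^m|$.
\end{proof}

\begin{rem}
In every genus, the trace is the first obstruction to extending a
derivation to configuration spaces; see \cite{NW}. We have included
the calculation to work directly with Enriquez's equations.
\end{rem}

\section{Symbols}
\label{sec:symbols}

\subsection{The commutator filtration}

\begin{definition}
Put $C^1=[L,L]$, $C^{r+1}=[C^1,C^r]$, and
\[
F^r=\{D\in\fh:D(V)\subset C^r\}.
\]
We call $r$ the \emph{commutator depth}. Thus $F^1=\fh$, and
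$\fh/F^r$ is the image of $\fh$ in the derivations of $L/C^r$.
\end{definition}

Let $I=A\omega A$. Regard $(\Sym V)^{\otimes(r+1)}$ as the polynomials
in $r+1$ points $X_0,\dots,X_r$ of the plane $V^*$. The \emph{steps}
of this polygon are
\[
u_i=X_{i-1}-X_i=(s_i,t_i)\quad(1\le i\le r),\qquad u_{r+1}=X_r-X_0 ,
\]
where the two coordinates correspond to $a$ and $b$. A polynomial in
$u_1,\dots,u_r$ is \emph{alternal} if its sum over the shuffles of
$(u_1,\dots,u_i)$ with $(u_{i+1},\dots,u_r)$ vanishes for $0<i<r$.

\begin{lemma}\label{lem:graded}
The map $x_0\otimes\dots\otimes x_r\mapsto
x_0\omega x_1\cdots\omega x_r$ identifies the polynomials in
$X_0,\dots,X_r$ with $I^r/I^{r+1}$. It identifies $C^r/C^{r+1}$ with
the alternal polynomials in the steps.
\end{lemma}

\begin{proof}
Eliminating $b$ and then $a$ shows that $C^1$ is free on the elements
$\ad_a^i\ad_b^j\omega$; see \cite{Reutenauer}. By the
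Poincar\'e--Birkhoff--Witt theorem, a basis of $I^r/I^{r+1}$ consists
of the products of $r$ such elements followed by a monomial $a^ib^j$.
These are the images of the monomials in $u_1,\dots,u_r,X_r$. The
second assertion is Ree's criterion for Lie elements.
\end{proof}

Let $D\in F^r$, and let $\alpha,\beta$ be the classes of $Da,Db$ in
$C^r/C^{r+1}$. The equation $D\omega=0$ gives
$(\sum s_i)\beta=(\sum t_i)\alpha$. Hence there is a unique polynomial
$f$ with
\begin{equation}\label{eq:symbol}
\alpha=-\Bigl(\sum s_i\Bigr)f,\qquad\beta=-\Bigl(\sum t_i\Bigr)f .
\end{equation}
It is alternal, since $\sum s_i$ is symmetric. If $p\in C^r$
represents $f$, then $D'=D-\ad_p$ sends $V$ to $C^{r+1}$ and $\omega$
to $[\omega,p]$.

\begin{definition}
We call $f$ the \emph{symbol} of $D$. We write it as
$f(X_0,\dots,X_r)$ in the vertices and as $f[u_1,\dots,u_{r+1}]$ in
the steps. Thus $f[2134]$ abbreviates $f[u_2,u_1,u_3,u_4]$.
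\end{definition}

The symbol is $\fsl$-equivariant and injective on $F^r/F^{r+1}$. It
has degree $n-2r$ if $D$ has degree $n$. By \eqref{eq:symbol}, an
element of $\fh$, or of its degree completion, is determined by its
value on $a$, or on $b$. It is also determined by its value on $x$,
since $Dx\equiv Da\bmod C^{r+1}$ for $D\in F^r$.

\begin{lemma}\label{lem:bracket}
Symbols are invariant under cyclic rotation of the vertices. If
$D\in F^r$ and $E\in F^s$ have symbols $f$ and $f'$, then
$[D,E]\in F^{r+s}$ has symbol
\begin{equation}\label{eq:bracket}
\begin{split}
\{f,f'\}=\sum_{j\in\Z/(r+s+1)}\bigl(&
f(X_j,\dots,X_{j+r})f'(X_{j+r},\dots,X_{j+r+s})\\[-6pt]
&-f'(X_j,\dots,X_{j+s})f(X_{j+s},\dots,X_{j+r+s})\bigr).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The class of $[\omega,p]$ is $f(X_1,\dots,X_{r+1})-f(X_0,\dots,X_r)$.
It is also the class of $[D'a,b]+[a,D'b]$, which vanishes for
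$X_{r+1}=X_0$. This proves cyclic invariance.

Write $E=\ad_q+E'$ in the same way. Since $D'C^k\subset C^{k+r}$ and
$E'C^k\subset C^{k+s}$, the derivation $[D',E']$ sends $V$ to
$C^{r+s+1}$. The symbol of $[D,E]$ is therefore the class of
$[p,q]+D'q-E'p$. The class of $D'q$ is obtained by replacing each
$\omega$ in turn by $[\omega,p]$. It equals
\[
\sum_{i=0}^{s-1}f'(X_0,\dots,X_i,X_{i+r+1},\dots,X_{r+s})
\bigl(f(X_{i+1},\dots,X_{i+r+1})-f(X_i,\dots,X_{i+r})\bigr).
\]
By cyclic invariance these are the terms $1\le j\le s$ of the first
line of \eqref{eq:bracket} and the terms $r<j\le r+s$ of the second.
The terms $j=0$ come from $[p,q]$, and the others from $-E'p$.
\end{proof}

For $\varphi$ of depth one, put $\varphi_j=\varphi(X_j,X_{j+1})$, and
let $f_j$ be the value of $f$ on the polygon with $X_j$ omitted.
Formula \eqref{eq:bracket} becomes
\begin{equation}\label{eq:bracket-one}
\{\varphi,f\}=\sum_j(\varphi_j-\varphi_{j-1})f_j .
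\end{equation}

\subsection{The insertion relation}

\begin{definition}
Let $\cP_r$ be the space of translation invariant polynomials
$f(X_0,\dots,X_r)$ which are cyclically invariant, alternal in the
steps, and, for $r\ge2$, satisfy the \emph{insertion relation}
\begin{equation}\label{eq:insertion}
\sum_{j\in\Z/r}f(Y,Y_{j+1},\dots,Y_{j+r})=0 .
\end{equation}
\end{definition}

\begin{prop}\label{prop:insertion}
The symbol of an element of $\fk\cap F^r$ belongs to $\cP_r$.
\end{prop}

\begin{proof}
Let $y,y'$ be words. In $y\omega y'$, contraction inside $\omega$
gives $2yy'$. Contraction of $\omega$ with the last letter of $y$
gives $-yy'$ if $y$ is nonempty, and similarly for $y'$. Thus
\[
\mu(y\omega y')=\mu(y)\omega y'+y\omega\mu(y')+\eta(y)y'+y\eta(y').
\]
By induction, $\mu(I^r)\subset I^{r-1}$, and the induced map on
graded pieces is
\[
Q\longmapsto\sum_{i=0}^rQ(Y_1,\dots,Y_i,0,Y_{i+1},\dots,Y_r).
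\]

Let $D\in\fk_n\cap F^r$ have symbol $f$, with $r\ge2$. An alternal
constant is zero, so we may assume $n>2r$. Lemma~\ref{lem:trace} then
gives $\mu(Dv)\in I^r$. The class of $Dv$ is $Q=v(X_r-X_0)f$. The
terms $i=0$ and $i=r$ combine by cyclic invariance, and we obtain
\[
v(Y_r-Y_1)\sum_{j\in\Z/r}f(0,Y_{j+1},\dots,Y_{j+r})=0 .
\]
Cancel the first factor and translate.
\end{proof}

\begin{lemma}\label{lem:parity}
The space $\cP_1$ consists of the even polynomials in $u_1$. The
space $\cP_2$ consists of the even translation invariant polynomials
which are antisymmetric in the three vertices. The elements of
$\cP_3$ are even.
\end{lemma}

\begin{proof}
For $r=1$, cyclic invariance is evenness. Reversal of the arguments
multiplies an alternal polynomial by $(-1)^{r-1}$. Hence
\[
f(X_r,\dots,X_0)=(-1)^{r-1}f(-X_0,\dots,-X_r),
\]
and for $r=2$ this is equivalent to alternality. In that case
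\eqref{eq:insertion} is antisymmetry. For $r=3$, subtract the relation
inserting $X_1$ in $(X_0,X_2,X_3)$ from the relation inserting $X_0$
in $(X_1,X_2,X_3)$. The result is
$f(X_0,X_3,X_1,X_2)=f(X_0,X_2,X_1,X_3)$. Thus $f$ is invariant under
reversal of the vertices, and so is even.
\end{proof}

The symbol of $\varepsilon_{2k}$ is $-s_1^{2k-2}$. The commutator of
$\varepsilon_{2k}$ with the derivation $a\mapsto0$, $b\mapsto a$ kills
$a$, so it is zero. Thus $\varepsilon_{2k}$ generates a copy of
$\Sym^{2k-2}V$, and the symbols of these modules span $\cP_1$.

\subsection{The zeta elements}

For each $k\ge1$, choose $\sigma_{2k+1}\in\grt_1$ of weight $2k+1$
whose part linear in the second argument is
$\ad_{\mathrm{first}}^{2k}(\mathrm{second})$ \cite{Drinfeld}. Let
$D_k$ be its lift (E3). Then
\[
D_kx=[\phi,x],\qquad\phi=\ad_x^{2k}\omega+\cdots ,
\]
where the omitted terms are Lie words in $x,\omega$ containing
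$\omega$ at least twice. Since $D_k$ is determined by $D_kx$, it has
degree $2k+1$ in $a$. It can therefore have an $\fsl$-invariant
component only in degree $4k+2$.

\begin{definition}
Following \cite{HM}, denote this invariant component by
$z_{2k+1}\in\fe_{4k+2}$. Let $\fz$ be the span of these elements. Put
$\Delta=s_1t_2-s_2t_1$.
\end{definition}

\begin{prop}\label{prop:zeta}
The element $z_{2k+1}$ lies in $F^2$, and its symbol is a nonzero
multiple of $\Delta^{2k-1}$. It does not lie in $\fu+F^3$.
\end{prop}

\begin{proof}
Put $p=\ad_a^{2k}\omega$ and $E=-\varepsilon_{2k+2}=\ad_p+E'$. Then
$E'a=0$, $E'b\in C^2$, and $E'\omega=[\omega,p]$. By \eqref{eq:x},
$\phi-p\in C^2$ and
\[
(D_k-E)x\equiv[\phi-p,a]-g(\tau)[\omega,p]\pmod{C^3}.
\]
Hence all components of $D_k-E$ lie in $F^2$. Modulo $C^3$ and Lie
words in $a,\omega$, the element $\phi-p$ is
$\sum_{i+j=2k-1}\ad_a^i[g(\tau)\omega,\ad_a^j\omega]$. Up to a
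polynomial in $s_1,s_2$, the symbol of $D_k-E$ is therefore
\begin{equation}\label{eq:zeta-symbol}
\begin{split}
g(t_1)\frac{(s_1+s_2)^{2k}-s_2^{2k}}{s_1}
&-g(t_2)\frac{(s_1+s_2)^{2k}-s_1^{2k}}{s_2}\\
&-g(t_1+t_2)\frac{s_1^{2k}-s_2^{2k}}{s_1+s_2}.
\end{split}
\end{equation}

Put $m=2k-1$ and
$\Omega=\partial_{s_1}\partial_{t_2}-\partial_{s_2}\partial_{t_1}$.
The operator $\Omega^m$ is an $\fsl$-invariant functional on
polynomials of degree $2m$. For $h$ homogeneous of degree $m$,
\[
\Omega^m\bigl((\lambda_1t_1+\lambda_2t_2)^mh(s_1,s_2)\bigr)
=(m!)^2h(\lambda_2,-\lambda_1).
\]
In degree $2m$, each of the three terms of \eqref{eq:zeta-symbol}
thus contributes $2k(m!)^2B_{2k}/(2k)!\ne0$. The invariant component
of the symbol is consequently nonzero, and invariants of degree $2m$
are multiples of $\Delta^m$. As $E$ has degree $2k+2\neq4k+2$, this
component is the symbol of $z_{2k+1}$.

Modulo $F^3$, the algebra $\fu$ is spanned by the generating modules
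$\Sym^{2i}V$ and their pairwise brackets. The product
$\Sym^{2i}V\otimes\Sym^{2j}V$ contains an invariant only for $i=j$.
This invariant is symmetric, so the bracket kills it. Hence
$(\fu+F^3)/F^3$ has no invariants in degree greater than two.
\end{proof}

\begin{lemma}\label{lem:normalize}
If $\fk\subset\fu+\fz+F^r$, then $[\fz,\fu]\subset\fu+F^{r+1}$.
\end{lemma}

\begin{proof}
The elements $x,b$ freely generate the completion of $L$. Define a
derivation $N$ by
\[
Nx=0,\qquad Nb=\frac{\tau}{1-e^{-\tau}}\,x
=a+\sum_{j\ge1}c_j\tau^{2j}a,\qquad
c_j=-\frac{(2j-1)B_{2j}}{(2j)!}.
\]
Then $N(e^b)=e^bx$. Since $\omega=x-e^bxe^{-b}$, we have $N\omega=0$.
Thus
\[
N=e_++\sum_{j\ge1}c_j\varepsilon'_{2j},
\]
where $e_+\in\fsl$ sends $b$ to $a$ and $a$ to zero, and
$\varepsilon'_{2j}(b)=\ad_b^{2j}a$. Up to sign, $\varepsilon'_{2j}$ is
the transform of $\varepsilon_{2j}$ by $a\mapsto b$, $b\mapsto-a$. It
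lies in $\fu$ and commutes with the opposite nilpotent $e_-$.

The derivation $[N,D_k]$ kills $x$ and $\omega$, so it vanishes. The
components of $D_k-z_{2k+1}$ have no invariant part, and hence lie in
$\fu+F^r$ by hypothesis. It follows that
\[
[e_+,D_k]+\sum_jc_j[\varepsilon'_{2j},z_{2k+1}]\equiv0
\pmod{\fu+F^{r+1}}.
\]
The terms of the sum have distinct degrees and are killed by $e_-$.
In a finite-dimensional $\fsl$-module, the image of $e_+$ meets the
kernel of $e_-$ trivially. Since $c_j\ne0$, each
$[\varepsilon'_{2j},z_{2k+1}]$ lies in $\fu+F^{r+1}$. Apply $\fsl$ and
the Leibniz rule.
\end{proof}

\begin{rem}
The derivation $N$ is the logarithm of the monodromy of the Tate
curve. Its commutation with the zeta elements is used in
\cite{HM,Brown}. The lemma lets us avoid their motivic results.
\end{rem}

\section{Polygons and Voronoi cells}
\label{sec:voronoi}

\subsection{Triangles}

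\begin{prop}\label{prop:triangles}
The space $\cP_2$ is spanned by $\{\cP_1,\cP_1\}$ and the odd powers
of $\Delta$.
\end{prop}

\begin{proof}
Let $M$ be the polynomials in $u_1,u_2$ of a fixed even degree. It is
a semisimple module over $\mathrm{PSL}_2(\Z)$. This group is generated
by the substitutions
\[
S:(u_1,u_2)\mapsto(u_2,-u_1),\qquad
T:(u_1,u_2)\mapsto(u_2,-u_1-u_2),
\]
of orders two and three. Write $f\in\cP_2\cap M$ as
$f_0+(1-S)m+(1-T)m'$, with $f_0$ invariant. Since $Tf=f$,
\[
f=f_0+(1+T+T^2)h,\qquad h=\tfrac13(1-S)m .
\]
The exchange of $u_1$ and $u_2$ normalizes $\langle S\rangle$ and
$\langle T\rangle$, and changes the sign of $f$. We may therefore
replace $f_0$ and $h$ by their antisymmetric parts. Then $f_0$ is a
multiple of an odd power of $\Delta$. Since $Sh=-h$, the polynomial
$h$ is even in each variable. It is thus a sum of terms
$\varphi\otimes\varphi'-\varphi'\otimes\varphi$ with
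$\varphi,\varphi'\in\cP_1$, and $1+T+T^2$ sends such a term to
$\{\varphi,\varphi'\}$.
\end{proof}

\subsection{Voronoi cochains}

Let $r$ be $3$ or $4$. Put $\Lambda=\Z^r$, $\Gamma=\GL_r(\Z)$, and
\[
M=\Sym(\Lambda\otimes V)=\bigoplus_{p\ge q\ge0}M_{p,q},\qquad
M_{p,q}=S_{(p,q)}(\Q^r)\otimes S_{(p,q)}(V).
\]
Here $S_{(p,q)}$ is the Schur functor. Thus $M_{p,q}$ is the part of
degree $p+q$ and $\fsl$-type $\Sym^{p-q}V$.

A \emph{lattice polygon} is a sequence $X_0,\dots,X_r$ in $\Lambda$,
up to translation, whose first $r$ steps form a basis. Substituting
$(u\otimes a,u\otimes b)$ for a step $u$ identifies polynomials in the
steps with $\Gamma$-equivariant $M$-valued functions on lattice
polygons. We write $ij$ for the edge $X_i-X_j$, and $e_j$ for the side
$X_j-X_{j+1}$.

We recall the following facts about Voronoi's decomposition of the
positive definite forms modulo scaling \cite{Soule,LS}. The edges of
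the complete graph on a lattice polygon are the vertices of a Voronoi
simplex. Its faces which meet the positive definite forms correspond
to the connected spanning subgraphs. Every cell for $r=3$, and every
cell of dimension at most seven for $r=4$, arises in this way.

Let $\mathcal V_k$ be spanned over $\Q$ by the oriented $k$-cells
meeting the positive definite forms. A simplex $(v_0,\dots,v_k)$ is
alternating in its entries and does not depend on their signs. It is
zero if the entries do not span $\Lambda_\Q$. The boundary is the
alternating sum of faces, and $*$ denotes concatenation. The dual
cells form a contractible complex with finite stabilizers \cite{Ash},
so that
\begin{equation}\label{eq:duality}
H^k\bigl(\Hom_\Gamma(\mathcal V_\bullet,M)\bigr)\simeq
H_{d-k}(\Gamma,M\otimes{\det}^{r-1}),\qquad d=\tbinom{r+1}2-1 .
\end{equation}

\begin{lemma}\label{lem:vanishing}
An equivariant cocycle with values in $M_{p,q}$ is the coboundary of
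an equivariant cochain in each of the following cases:
\begin{enumerate}
\item $r=3$ and the degree is four;
\item $r=4$, the degree is six, and $p>q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:duality}, it suffices to show that
$H_1(\SL_3(\Z),M_{p,q})$ and $H_3(\SL_4(\Z),M_{p,q})$ vanish in the
respective cases. This is done in Appendix~\ref{app:vanishing}.
\end{proof}

\subsection{Quadrilaterals}

Following \cite{Goncharov98}, associate with a polygon the sum of its
triangulations. For a triangle put $[X_0,X_1,X_2]=(01,12,20)$. For a
quadrilateral $\Pi$ with steps $u_1,\dots,u_4$, put
\begin{gather*}
\langle12|34\rangle=(u_1,u_2,u_3,u_4,u_1+u_2),\\
[\Pi]=\langle12|34\rangle+\langle23|41\rangle
=(01,12,23,30,02)-(01,12,23,30,13).
\end{gather*}
The symbol $\langle12|34\rangle$ is antisymmetric in each pair and
symmetric under exchange of the pairs. Let $\Pi_j$ be the polygon with
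$X_j$ omitted.

\begin{lemma}\label{lem:quadrilateral}
The chain $[\Pi]$ is cyclically invariant and alternal in the steps.
Moreover,
\begin{equation}\label{eq:boundary-four}
\partial[\Pi]=\sum_{j\in\Z/4}\bigl((e_j)-(e_{j-1})\bigr)*[\Pi_j].
\end{equation}
For the simplex $K=(01,12,23,30,02,13)$ of the complete graph,
\begin{equation}\label{eq:boundary-K}
-\partial K=[X_0,X_1,X_2,X_3]+[X_0,X_2,X_3,X_1]+[X_0,X_3,X_1,X_2].
\end{equation}
\end{lemma}

\begin{proof}
Cyclic invariance follows from the symmetries of the symbols. They
also make the six terms of the shuffle sum over $1234,2134,2314$
cancel in pairs.

In $\partial[\Pi]$ the two faces omitting a diagonal cancel. The faces
of $\langle12|34\rangle$ omitting $01$ and $12$ give
$((e_1)-(e_0))*[X_2,X_3,X_0]$. The remaining faces are its rotations.

The faces of $K$ omitting $02$ and $13$ give $-[X_0,X_1,X_2,X_3]$. A
permutation of four vertices induces an even permutation of the six
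edges. Relabelling therefore gives the contributions of the other two
pairs of opposite edges, with the same sign.
\end{proof}

\begin{prop}\label{prop:quadrilaterals}
The space $\cP_3$ is contained in the span of $\{\cP_1,\cP_2\}$.
\end{prop}

\begin{proof}
Let $f\in\cP_3$. Every four-cell has the form $\langle12|34\rangle$.
The diagonal is the vector belonging to two dependent triples, and the
other four vectors satisfy a unique linear relation. The cell thus
determines its steps up to the symmetries of the symbol and a common
sign. Put
\[
c\langle12|34\rangle=\tfrac13\bigl(f[1234]-f[2134]\bigr).
\]
The polynomial $f$ is even, and invariant under rotation and reversal
of its steps. Hence $c$ is a well-defined equivariant cochain. The
relation $f[1234]+f[2134]+f[2314]=0$ gives $c[\Pi]=f(\Pi)$.

By \eqref{eq:insertion} and \eqref{eq:boundary-K}, $c$ is a cocycle.
Write $c=h\circ\partial$ by Lemma~\ref{lem:vanishing}. The function
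$h((v)*[X,Y,Z])$, where $v,X-Y,Y-Z$ is a basis, is given by a
polynomial. This polynomial is even in $v$, and is even and
antisymmetric in $X,Y,Z$. By Lemma~\ref{lem:parity} it is a sum
$\sum\varphi_i\otimes f_i\in\cP_1\otimes\cP_2$. Comparing
\eqref{eq:boundary-four} with \eqref{eq:bracket-one} gives
$f=\sum\{\varphi_i,f_i\}$.
\end{proof}

\subsection{Pentagons}

Now let $r=4$. Connected graphs on five vertices with seven edges
are of four types:
\begin{itemize}
\item a \emph{fan}, that is, a triangulated pentagon;
\item a \emph{book}, formed by three triangles with a common edge;
\item $K_4$ with a pendant edge;
\item $K_4$ with one edge subdivided.
\end{itemize}
The corresponding cells are distinguished by their dependent triples.
With eight edges there are two types. One is the wheel $W$ with four
spokes. The other, denoted by $Q$, is $K_4$ with a further triangle
attached along an edge.

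For a lattice pentagon $\Pi$, let $d_j=X_{j-1}-X_{j+1}$ and put
\[
[\Pi]=\sum_{j\in\Z/5}(e_0,\dots,e_4,d_j,d_{j+2}).
\]
This is the sum of the five rotations of the fan
\[
\langle12|3|45\rangle=(u_1,\dots,u_5,u_4+u_5,u_1+u_2).
\]
The last symbol is antisymmetric in each pair and under exchange of
the pairs.

\begin{lemma}\label{lem:pentagon}
We have
\begin{equation}\label{eq:boundary-five}
\begin{split}
\partial[\Pi]={}&\sum_j\bigl((e_j)-(e_{j-1})\bigr)*[\Pi_j]\\
&+\sum_j[X_j,X_{j+1},X_{j+2}]*[X_{j+2},X_{j+3},X_{j+4}].
\end{split}
\end{equation}
Let $W$ be a wheel with hub $Y$ and rim $Y_1,\dots,Y_4$. Modulo
boundaries of cells of type $Q$, books, and copies of $K_4$ with a
pendant edge, $\partial W$ is a multiple of
\[
\sum_{j\in\Z/4}[Y,Y_{j+1},\dots,Y_{j+4}].
\]
\end{lemma}

\begin{proof}
The pairs $(d_j,d_{j+2})$ form a cycle of length five, so the faces
omitting a diagonal cancel. The two fans containing $d_1$ sum to
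\[
(e_0,\dots,e_4,d_1,d_3)-(e_0,\dots,e_4,d_1,d_4).
\]
Omitting $e_0$ or $e_1$ gives $((e_1)-(e_0))*[X_2,X_3,X_4,X_0]$.
Omitting $e_2$ from the fan with diagonals $d_4,d_1$ gives
\[
(e_0,e_1,e_3,e_4,d_4,d_1)=[X_3,X_4,X_0]*[X_0,X_1,X_2].
\]
The other faces are rotations of these. This proves
\eqref{eq:boundary-five}.

The faces of $W$ are four fans and four subdivided copies of $K_4$,
the latter obtained by removing a spoke. A graph of type $Q$ has
exactly one subdivided face. Let $Q_i$ be obtained from $W$ by
replacing the spoke $YY_i$ with the chord $Y_{i-1}Y_{i+1}$. There are
unique signs for which
\[
\zeta=\partial\Bigl(W+\sum_i\pm Q_i\Bigr)
\]
contains no subdivided $K_4$.

A fan has a unique Hamiltonian cycle, while a book or a graph with a
pendant edge has none. In $\partial\zeta=0$, consider the graphs
consisting of a fixed pentagon $\Pi$ and one diagonal. Their
cancellation shows that the fans of $\zeta$ bounded by $\Pi$ sum to a
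multiple of $[\Pi]$. A Hamiltonian cycle of $Q_i$ uses both edges at
$Y_i$, so it avoids the chord and lies in $W$. The pentagons which
occur are therefore the four in the statement. Rotation of the rim
permutes them cyclically. It acts on the edges of $W$ by two cycles of
length four, and so preserves $W$ and $\zeta$. The four coefficients
are thus equal.
\end{proof}

\begin{prop}\label{prop:pentagons}
If $p>q>0$ and $p+q$ is even, then $\cP_4\cap M_{p,q}$ is contained in
the span of $\{\cP_1,\cP_3\}$ and $\{\cP_2,\cP_2\}$.
\end{prop}

\begin{proof}
Let $f$ belong to this space. As for quadrilaterals, a fan determines
its steps up to the symmetries of its symbol and a common sign. Put
\[
c\langle12|3|45\rangle=\tfrac1{10}
\bigl(f[12345]-f[21345]-f[12354]+f[21354]\bigr).
\]
This is well defined, because $f$ is even and changes sign under
reversal of the steps. Let $\Sigma_1$ and $\Sigma_2$ be the sums of
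$f[21345]$ and of $f[21354]$ over cyclic shifts of the indices.
Alternality gives
\[
f[12345]+f[21345]+f[23145]+f[23415]=0 ,
\]
and $f[23145]=-f[54132]$. Summing over shifts gives
$5f+2\Sigma_1-\Sigma_2=0$. Hence
\[
c[\Pi]=\tfrac1{10}(5f-2\Sigma_1+\Sigma_2)=f(\Pi).
\]

Set $c=0$ on books and on copies of $K_4$ with a pendant edge. A
subdivided $K_4$ is a face of exactly one cell of type $Q$. Indeed, if
$v,v'$ are the two halves of the subdivided edge, the additional
vector is the one among $v\pm v'$ lying in the span of the other five.
There is thus a unique equivariant extension of $c$ to these cells
with $c(\partial Q)=0$. By Lemma~\ref{lem:pentagon} and
\eqref{eq:insertion}, also $c(\partial W)=0$. Hence $c$ is a cocycle,
and $c=h\circ\partial$ by Lemma~\ref{lem:vanishing}.

Consider the polynomial $h((v)*[\Pi'])$, where $\Pi'$ is a
quadrilateral in a complement of $v$. It is even in $v$, and is
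cyclically invariant and alternal in $\Pi'$ by
Lemma~\ref{lem:quadrilateral}. It satisfies the insertion relation in
$\Pi'$ by \eqref{eq:boundary-K}, since
\[
h\bigl((v)*\partial K\bigr)=-c\bigl((v)*K\bigr)=0 .
\]
It therefore lies in $\cP_1\otimes\cP_3$. The value of $h$ on a join
of two triangles is an antisymmetric element of $\cP_2\otimes\cP_2$.
Apply $h$ to \eqref{eq:boundary-five} and compare with
\eqref{eq:bracket} and \eqref{eq:bracket-one}.
\end{proof}

\section{Generation}
\label{sec:generation}

\subsection{Commutator depth at most three}

\begin{theorem}\label{thm:three}
We have
\[
\fk+F^4=\fe+F^4=(\fu+F^4)\oplus\bigoplus_{k\ge1}\Q z_{2k+1}.
\]
For $r\le3$, every element of $\cP_r$ is the symbol of an element of
$\fe\cap F^r$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:inclusion}, $\fu+\fz\subset\fe\subset\fk$. By
Proposition~\ref{prop:insertion}, the symbols of $\fk$ lie in the
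spaces $\cP_r$. The generators of $\fu$ realize $\cP_1$.
Propositions~\ref{prop:zeta} and~\ref{prop:triangles} show that
$(\fu\cap F^2)+\fz$ realizes $\cP_2$. Subtracting such elements gives
$\fk\subset\fu+\fz+F^3$.

Lemma~\ref{lem:normalize} now gives $[\fz,\fu]\subset\fu+F^4$. By
Proposition~\ref{prop:quadrilaterals} and Lemma~\ref{lem:bracket},
every element of $\cP_3$ is therefore the symbol of an element of
$\fu\cap F^3$. Hence $\fk\subset\fu+\fz+F^4$. The sum is direct by
Proposition~\ref{prop:zeta}, since the $z_{2k+1}$ have distinct
degrees.
\end{proof}

\begin{cor}
In degree at most three in $b$, we have $\fk=\fu\oplus\Q z_3$.
\end{cor}

\begin{proof}
An element $D\in F^4$ of such a degree has $Da=0$, since every element
of $C^4$ contains $b$ at least four times. Hence $D=0$.
\end{proof}

\begin{cor}
Let $p+q>0$ be even. Let $m_1,m_2$ be the multiplicities of the
trivial and the two-dimensional irreducible representations of
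$\mathfrak S_4$ in $S_{(p,q)}(\Q^3)$, where $\Q^3$ is the standard
representation. The multiplicity of $\Sym^{p-q}V$ in degree $p+q+6$ of
$(\fe\cap F^3)/(\fe\cap F^4)$ is $m_2-m_1$. For even $n\to\infty$,
\[
\dim\fe_n/(\fe_n\cap F^4)\sim n^5/2880 .
\]
\end{cor}

\begin{proof}
A cyclically invariant alternal function takes three values on the
orderings of four steps, and their sum is zero. Such functions in
$M_{p,q}$ thus form $m_2$ copies of $S_{(p,q)}(V)$. The insertion sum
maps them to the polynomials symmetric in the four vertices, which
form $m_1$ copies and are the five-cochains. By
\eqref{eq:boundary-K}, the cokernel is a quotient of the fifth
cohomology in \eqref{eq:duality}. This is
$H_0(\Gamma,M_{p,q})=0$.

The polynomials of degree $n-6$ in three steps have dimension
asymptotic to $n^5/120$. The two spaces above make up the proportions
$2/24$ and $1/24$ of them in the limit. Depths one and two contribute
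$O(n^3)$.
\end{proof}

\subsection{Commutator depth four}

\begin{theorem}\label{thm:four}
Let $n$ be even, and let $D\in\fk_n$ be isotypic of type $\Sym^eV$
with $e\ne0$ and $e\ne n-8$. Then $D\in\fu+F^5$. In particular, on all
these isotypic components $\fu$, $\fr$ and $\fe$ have the same image
in the derivations of $L/C^5$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:three}, we may subtract an element of $\fu$ of the
same type and assume that $D\in F^4$. Its symbol lies in
$\cP_4\cap M_{p,q}$, with $p+q=n-8$ and $p-q=e$. The hypothesis gives
$p>q>0$, so Proposition~\ref{prop:pentagons} applies.

We have seen that $\cP_1$ and $\cP_3$ are realized by $\fu$, and
$\cP_2$ by $\fu+\fz$. Hence
\[
D\in\fu+[\fz,\fu]+[\fz,\fz]+F^5 .
\]
Theorem~\ref{thm:three} and Lemma~\ref{lem:normalize} give
$[\fz,\fu]\subset\fu+F^5$. The space $[\fz,\fz]$ consists of
invariants, so it disappears on projecting to the type $\Sym^eV$.
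\end{proof}

\begin{rem}
Theorem~\ref{thm:three} determines the image of $\fe$ in all types,
and that of $\fr$ apart from the invariants of degree $4k+2$. To
remove $z_{2k+1}$ from the image of $\fr$, one would have to show that
$\sigma_{2k+1}$ has no lift in $F^4$. We have not proved this.
\end{rem}

\begin{rem}
The restriction in Theorem~\ref{thm:four} comes from actual
cohomology. For $q=0$, the group in Lemma~\ref{lem:vanishing}(2)
contains classes attached to cusp forms \cite{Horozov}. For $p=q$ the
coefficients are self-dual, and the discrete spectrum of $\GL_4$ can
contribute. Leading terms alone do not decide these two cases.
\end{rem}

\appendix

\section{Vanishing of arithmetic cohomology}
\label{app:vanishing}

We use Franke's description of the cohomology of arithmetic groups
\cite[Theorems~14, 18 and~19]{Franke}, together with the calculation
for induced representations in \cite[Theorem~III.3.3]{BW}. For
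$\SL_r(\Z)$ these give the following statement.

Let $E$ be the irreducible algebraic representation of highest weight
$\lambda$, and suppose that $H^j(\SL_r(\Z),E)\ne0$. Then the set
$\{\lambda_i+r-i\}$ has an ordered partition into blocks
$B_1,\dots,B_k$, $k\ge1$, with the following properties.
\begin{enumerate}
\item The means of the blocks increase weakly.
\item For each $i$, a representation $\pi_i$ in the discrete spectrum
of $\GL_{|B_i|}$ has relative Lie algebra cohomology in some degree
$j_i$, with coefficients in the representation of $\SL_{|B_i|}$ of
infinitesimal character $B_i$.
\item We have $j=\ell+\sum j_i$, where $\ell$ counts the pairs $y<y'$
with $y$ in an earlier block than $y'$.
\end{enumerate}
Here $\ell$ is the length of the Kostant representative, and (1) says
that the inducing parameter lies in the closed positive chamber.

By unitarity, each block is symmetric about its mean. For a block of
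size two or three, $\pi_i$ is a character or is cuspidal. A character
requires a block of consecutive integers, and has no cohomology in
degree one. A cuspidal representation has $j_i=1$ in size two and
$j_i\ge2$ in size three.

Reflecting two blocks in their means turns a pair $y>y'$ into a pair
$y<y'$, by (1). Thus $\ell$ is at least half the number of pairs
lying in different blocks. If one block lies entirely below another,
all their pairs are counted.

\begin{lemma}
For every $E$, we have $H^1(\SL_3(\Z),E)=0$. For $p>q>0$, we have
$H^3(\SL_4(\Z),S_{(p,q)}(\Q^4))=0$.
\end{lemma}

\begin{proof}
The first assertion is classical, and also follows from the
description above. A single block cannot give $j=1$, and three blocks
give $\ell=3$. Blocks of sizes two and one give $\ell=2$ for a
character, and $j\ge1+1$ for a cuspidal representation.

For the second assertion the set is $\{p+3,q+2,1,0\}$. It is not
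symmetric, so $k>1$. Its only consecutive elements are $1$ and $0$. If
$\{1,0\}$ is a block, it lies below the others and $\ell\ge4$.
Otherwise every block of size greater than one is cuspidal, and we
have the following lower bounds.
\[
\begin{array}{c|cccc}
\text{sizes of the blocks}&3,1&2,2&2,1,1&1,1,1,1\\\hline
\ell&2&2&3&6\\
\sum j_i&2&2&1&0
\end{array}
\]
In every case $j\ge4$.
\end{proof}

Homology with coefficients in $E$ is dual to cohomology with
coefficients in $E^*$. The inverse transpose automorphism of
$\SL_r(\Z)$ exchanges $E$ and $E^*$. This gives the vanishing used in
Lemma~\ref{lem:vanishing}.

\end{document}
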